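\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Cohomogeneity one actions in mixed type: a short proof]
{A short proof of the decomposition theorem for cohomogeneity one actions
on symmetric spaces of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otero, Solonenko, and Tamaru proved that a cohomogeneity-one action on a simply
connected symmetric space either decomposes along the compact, Euclidean, and
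noncompact factors or belongs to an explicit diagonal family. We give a short
proof of their theorem. An action that does not decompose is shown to contain
the nilpotent Iwasawa group of the noncompact factor. This excludes singular
orbits at once, and the orbits are then read off from an affine function on a
flat. The proof uses no classification of actions or of subgroups.
\end{abstract}

\keywords{Cohomogeneity one actions, symmetric spaces, Iwasawa decomposition}
\subjclass[2020]{53C35, 57S20}

\maketitle

\section{Introduction and main results}

An isometric action has \emph{cohomogeneity one} when the smallest codimension
of an orbit equals one. Such actions are usually classified up to \emph{orbit
equivalence}, that is, up to isometries of the ambient space that carry the
orbits of one action onto those of another. On irreducible symmetric spaces of
compact type, the classification is due to Kollross \cite{Kol02}. In the
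noncompact type, it was completed by Sanmart\'in-L\'opez and Solonenko
\cite{SS25}, following work that includes \cite{BT03,BDT10,BT13,DDO23}.

A general simply connected symmetric space is a product
$M=M_+\times M_0\times M_-$ of a space of compact type, a Euclidean space
$M_0=\R^n$, and a space of noncompact type; any of the factors may be a point.
An action on $M$ \emph{decomposes} if its orbits are those of a product of
isometric actions on the three factors. Otero, Solonenko, and Tamaru determined
all cohomogeneity-one actions that fail to do so. The purpose of this article is
to give a short proof of their result.

\begin{thmx}[{\cite[Th.~A]{OST26}}]\label{th:A}
Let a connected Lie group $\s{H}$ act properly, isometrically, and with
cohomogeneity one on a simply connected symmetric space
$M=M_+\times M_0\times M_-$. If the action does not decompose, then it is
orbit-equivalent to the action of $I(M_+)\times\s{H}_{E,X}$ for one of the
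groups $\s{H}_{E,X}$ defined below.
\end{thmx}

Fix a point $o\in M_-$ and an Iwasawa decomposition
$I^0(M_-)=\s{K}\s{A}\s{N}$, where $\s{K}$ is the isotropy group at $o$. Let
$\g{r}^n$ be the Lie algebra of the translation group of $M_0$, and give
$\g{r}^n\oplus\g{a}$ the inner product induced by the metric. For nonzero
$E\in\g{r}^n$ and $X\in\g{a}$, the group $\s{H}_{E,X}$ is the connected subgroup
of $\R^n\times\s{A}\s{N}$ with Lie algebra
\[
\g{h}_{E,X}=(\g{r}^n\ominus E)\oplus\R(E+X)\oplus(\g{a}\ominus X)\oplus\g{n},
\]
where $\ominus$ denotes the orthogonal complement. We will recognize its orbits
as level sets. Each point of $M_-$ is of the form $u\exp(W)\cdot o$ for unique
$u\in\s{N}$ and $W\in\g{a}$, so each $\xi\in\g{r}^n\oplus\g{a}$ defines a
function
\begin{equation}\label{eq:f}
f_\xi\colon M\to\R,\qquad
f_\xi\bigl(p_+,\,x,\,u\exp(W)\cdot o\bigr)=\langle\xi,x+W\rangle .
\end{equation}

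The proof in \cite{OST26} splits off $M_+$ and then distinguishes two cases.
Actions without singular orbits are treated by passing to a solvable subgroup
and applying the structure theory of homogeneous foliations from
\cite{BT03,BDT10}. Actions with a singular orbit require a description of the
transitive groups of Euclidean motions, Mostow's theorem on maximal subgroups,
an adaptation of the analysis of parabolic subgroups in \cite{BT13}, and two
inductions. We use none of these tools, and we do not distinguish the two cases.

Our argument has three steps. The first is the same reduction as in
\cite[Sect.~3]{OST26}: if the action does not decompose, then $\s{H}$ is
transitive on $M_-$ and on $M_+\times M_0$. The second draws a conclusion from
transitivity on $M_-$ alone, with no assumption on the cohomogeneity.

\begin{thmx}\label{th:B}
If a connected Lie subgroup $\s{H}\subseteq I^0(M)$ acts transitively on the
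factor $M_-$, then $\s{N}\subseteq k\s{H}k^{-1}$ for some $k\in\s{K}$.
\end{thmx}

Once $\s{H}$ contains $\s{N}$, the $M_-$-components of the normal vectors at a
point all lie in one flat, and a connected isotropy group cannot rotate them
inside it. Thus there is no singular orbit. The signed distance to an orbit is
then smooth, and this forces it to be affine on the flat. This is the third
step.

\begin{thmx}\label{th:C}
Let $\s{H}\subseteq I^0(M)$ be a closed connected subgroup acting on $M$ with
cohomogeneity one. If $\s{H}$ contains $\s{N}$ and acts transitively on
$M_+\times M_0$, then its orbits are the level sets of $f_\xi$ for some nonzero
$\xi\in\g{r}^n\oplus\g{a}$.
\end{thmx}

\begin{remark}
For $M=M_-$, Theorem~\ref{th:B} is known: see \cite[Prop.~4.6]{SS25}, and
compare the description of cocompact subgroups in \cite{Wit90}. We derive that
case from a fixed point theorem of Vinberg \cite{Vin61}, whose proof we include,
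and pass to the product by comparing eigenvalues. The inclusion
$\g{n}\subseteq\g{h}$ also occurs in \cite[Lem.~4.6]{OST26}, where it is deduced
from \cite{BT03,BDT10} for actions already assumed to have no singular orbits.
Proving it first, without that assumption, is the main source of the
simplification. For products of two space forms of different types, there are
also classifications of isoparametric hypersurfaces that do not assume
homogeneity \cite{TXY25,CLY26}.
\end{remark}

Section~\ref{sec:prelim} lists the classical facts on which we rely.
Sections~\ref{sec:products}, \ref{sec:transitive}, and~\ref{sec:orbits} carry
out the three steps, and Theorem~\ref{th:A} is deduced in
Subsection~\ref{sub:A}.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{AB15,BCO16} on isometric actions
and \cite{Hel78} on symmetric spaces. Lie algebras are denoted by gothic
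letters.

\subsection{Isometric actions}
Let a Lie group $\s{H}$ act isometrically on a connected Riemannian manifold. We
write $\s{H}_p$ for the isotropy group at $p$, $\s{H}_p^0$ for its identity
component, and $\nu_p$ for the normal space of $\s{H}\cdot p$ at $p$. We need
three facts.
\begin{enumerate}
\item[(F1)] If an orbit is open, the action is transitive. Indeed, for some
$r>0$ that orbit contains the $r$-ball about each of its points, so it is also
closed.
\item[(F2)] If the action is proper and of cohomogeneity one, then $\nu_p$ is an
irreducible $\s{H}_p^0$-module for every $p$. Indeed, by the slice theorem,
either $\dim\nu_p=1$ or $\s{H}_p^0$ is transitive on the unit sphere of $\nu_p$
(see \cite[Sect.~6.3]{AB15}).
\item[(F3)] A connected Lie group acting transitively on a compact simply
connected manifold has a compact subgroup that acts transitively (Montgomery
\cite{Mon50}).
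\end{enumerate}

\subsection{Symmetric spaces}
Throughout, $M=M_+\times M_0\times M_-$ is as in Theorem~\ref{th:A}, and
$M'=M_+\times M_0$. We have $I^0(M)=\s{G}'\times\s{G}_-$, where
$\s{G}_-=I^0(M_-)$ is semisimple,
$\s{G}'=\s{G}_+\times(\s{SO}_n\ltimes\R^n)$, and $\s{G}_+=I^0(M_+)$ is compact.
In particular, a subgroup of $I^0(M)$ acts on each of $M_+$, $M_0$, $M_-$, and
$M'$. Moreover,
\begin{equation}\label{eq:imaginary}
\text{for each } Y'\in\g{g}', \text{ all eigenvalues of } \ad(Y')
\text{ on } \g{g}' \text{ lie in } i\R .
\end{equation}
This holds because $\ad(Y')$ is skew-symmetric both on the ideal $\g{r}^n$ and
on the compact quotient algebra $\g{g}_+\oplus\g{so}_n$.

Let $\g{g}_-=\g{k}\oplus\g{p}$ be the Cartan decomposition at $o$, with Cartan
involution $\theta$, and identify $T_oM_-$ with $\g{p}$. The maximal abelian
subspace $\g{a}\subseteq\g{p}$ gives the restricted root space decomposition
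\begin{equation}\label{eq:roots}
\g{g}_-=(\g{m}\oplus\g{a})\oplus\bigoplus_{\alpha\in\Sigma}\g{g}_\alpha,
\qquad \g{m}=Z_{\g{k}}(\g{a}),
\qquad \g{n}=\bigoplus_{\alpha\in\Sigma^+}\g{g}_\alpha .
\end{equation}
In a suitably ordered basis adapted to \eqref{eq:roots}, the operators in
$\ad(\g{a}\oplus\g{n})$ are triangular, so their eigenvalues are real. The
solvable group $\s{A}\s{N}$ normalizes $\s{N}$ and is simply transitive on
$M_-$. The map $W\mapsto\exp(W)\cdot o$ is an isometry from $\g{a}$ onto the
flat $\s{A}\cdot o$.

Rescale the Killing form on each simple ideal of $\g{g}_-$ to obtain an
invariant form $\mathcal{B}$ that agrees with the metric on $\g{p}$. For the
inner product $-\mathcal{B}(\,\cdot\,,\theta\,\cdot\,)$, the operators in
$\ad(\g{k})$ are skew-symmetric, and both $\g{k}$ and $\g{n}$ are orthogonal to
$\g{a}$. We have
\begin{equation}\label{eq:perp}
[\g{k},\g{a}]\perp\g{a}
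\qquad\text{and}\qquad
T_o(\s{N}\cdot o)=\g{p}\ominus\g{a}.
\end{equation}
The first relation follows from
$\mathcal{B}([\g{k},\g{a}],\g{a})=\mathcal{B}(\g{k},[\g{a},\g{a}])=0$. For the
second, $T_o(\s{N}\cdot o)$ is the projection of $\g{n}$ to $\g{p}$ along
$\g{k}$. It is orthogonal to $\g{a}$, and it is complementary to $\g{a}$ because
$\g{g}_-=\g{k}\oplus\g{a}\oplus\g{n}$.

\section{The induced actions on the factors}\label{sec:products}

Let $M_1\times M_2$ be a connected Riemannian product,
$\s{H}\subseteq I(M_1)\times I(M_2)$ a connected Lie subgroup, and $p=(p_1,p_2)$
any point. The space $T_{p_1}(\s{H}\cdot p_1)$ is the projection of
$T_p(\s{H}\cdot p)$, so its orthogonal complement in $T_{p_1}M_1$ is
$\nu_p\cap T_{p_1}M_1$. By (F1),
\begin{equation}\label{eq:criterion}
\s{H}\text{ is transitive on }M_1
\quad\Longleftrightarrow\quad
\nu_p\cap T_{p_1}M_1=\{0\}.
\end{equation}
The following reduction corresponds to \cite[Lems.~3.3 and~3.6]{OST26}, and the
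use of Montgomery's theorem in its proof is taken from there.

\begin{proposition}\label{prop:reduction}
Let $\s{H}\subseteq I^0(M)$ be a closed connected subgroup acting with
cohomogeneity one. If the action does not decompose, then $\s{H}$ is transitive
on $M_-$ and on $M'$.
\end{proposition}

\begin{proof}
Let $M_1$ be one of $M_+,M_0,M_-$, and let $M_2$ be the product of the other
two. Suppose that $\s{H}$ is not transitive on $M_1$. By \eqref{eq:criterion},
at every point $p$ the $\s{H}_p^0$-invariant subspace $\nu_p\cap T_{p_1}M_1$ is
nonzero, so it equals $\nu_p$ by (F2). Hence
$T_{p_2}M_2\subseteq T_p(\s{H}\cdot p)$. This says that the stabilizer of $p_1$
has an open orbit in $M_2$, and (F1) gives
$\s{H}\cdot p=(\s{H}\cdot p_1)\times M_2$. The action then decomposes, contrary
to the hypothesis. So $\s{H}$ is transitive on each of the three factors.

By (F3), some compact subgroup of $\s{H}$ is transitive on $M_+$. It fixes a
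point $x\in M_0$, namely the barycenter of any of its orbits there. Thus
$M_+\times\{x\}$ lies in a single $\s{H}$-orbit in $M'$. Every $\s{H}$-orbit in
$M'$ meets this set, because $\s{H}$ is transitive on $M_0$.
\end{proof}

\section{Groups acting transitively on the noncompact factor}
\label{sec:transitive}

In this section we prove Theorem~\ref{th:B}. We start with the real form of
Borel's fixed point theorem, together with its standard proof.

\begin{lemma}[Vinberg \cite{Vin61}]\label{lem:fixed}
Let a connected solvable Lie group $\s{S}$ act linearly on a finite-dimensional
real vector space $V$, and suppose that every element of $\g{s}$ has only real
eigenvalues on $V$. Then every nonempty compact $\s{S}$-invariant subset $C$ of
the projective space $\mathbb{P}(V)$ contains a fixed point of $\s{S}$.
\end{lemma}

\begin{proof}
We use induction on $\dim\s{S}$, the case of dimension zero being trivial. Write
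$\g{s}=\R Y\oplus\g{s}_1$ with $\g{s}_1$ an ideal. The points of $C$ fixed by
the corresponding connected normal subgroup form a compact $\s{S}$-invariant set
$C_1$, which is nonempty by induction. Take $[v]\in C_1$. By the Jordan normal
form, $\exp(tY)v$ is a finite sum $\sum e^{\lambda t}t^jv_{\lambda,j}$ with
$\lambda\in\R$. As $t\to+\infty$, the point $[\exp(tY)v]$ therefore converges in
$C_1$ to the line spanned by the dominant nonzero term. The limit of a
trajectory is fixed by the flow, so this line is fixed by all of $\s{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $\s{L}$ be the projection of $\s{H}$ to $\s{G}_-$. Transitivity gives
$\s{G}_-=\s{K}\s{L}$ and $\g{g}_-=\g{k}+\g{l}$. Hence the conjugates of $\g{l}$
form a compact set
\[
\Ad(\s{G}_-)\g{l}=\Ad(\s{K})\g{l}
\]
in the Grassmannian of $d$-planes, $d=\dim\g{l}$, which we regard as a subset of
$\mathbb{P}(\Lambda^d\g{g}_-)$. By Lemma~\ref{lem:fixed}, $\s{A}\s{N}$ fixes a
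point of this set. After conjugating $\s{H}$ by an element of $\s{K}$, we thus
have
\begin{equation}\label{eq:normalized}
[\g{a}\oplus\g{n},\g{l}]\subseteq\g{l}.
\end{equation}

We first show that $\g{n}\subseteq\g{l}$. Choose $Z\in\g{a}$ with $\alpha(Z)>0$
for all $\alpha\in\Sigma^+$. The projection onto $\g{m}\oplus\g{a}$ in
\eqref{eq:roots} preserves $\g{l}$, since $\g{l}$ is $\ad(\g{a})$-invariant, and
it sends $\g{k}$ to $\g{m}$, since it commutes with $\theta$. Applying it to
$Z\in\g{k}+\g{l}$, we find $T\in\g{m}$ with $Z+T\in\g{l}$. On $\g{g}_\alpha$,
the operator $\ad(Z+T)$ is the scalar $\alpha(Z)$ plus a skew-symmetric
operator. Consequently,
\begin{equation}\label{eq:positive}
\text{all eigenvalues of }\ad(Z+T)\text{ on }\g{n}
\text{ have positive real part.}
\end{equation}
In particular, $\g{n}=[Z+T,\g{n}]$, and this lies in $\g{l}$ by
\eqref{eq:normalized}.

To pass from $\g{l}$ to $\g{h}$, choose $Y'\in\g{g}'$ with $Y=Y'+Z+T\in\g{h}$.
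Let $\chi$ be the characteristic polynomial of $\ad(Y')$ on $\g{g}'$, and
consider the endomorphism $P=\chi(\ad(Y))$ of $\g{g}'\oplus\g{g}_-$. It
preserves $\g{h}$, and it vanishes on $\g{g}'$ by the Cayley--Hamilton theorem.
By \eqref{eq:imaginary} and \eqref{eq:positive}, no root of $\chi$ is an
eigenvalue of $\ad(Y)$ on $\g{n}$, so $P\g{n}=\g{n}$. Since
$\g{n}\subseteq\g{l}\subseteq\g{h}+\g{g}'$, we conclude that
\[
\g{n}=P\g{n}\subseteq P(\g{h}+\g{g}')\subseteq\g{h}. \qedhere
\]
\end{proof}

\section{Cohomogeneity-one actions containing the nilpotent Iwasawa group}
\label{sec:orbits}

We now prove Theorem~\ref{th:C} and deduce Theorem~\ref{th:A}. Two lemmas are
needed. The first disposes of singular orbits.

\begin{lemma}\label{lem:regular}
Under the hypotheses of Theorem~\ref{th:C}, every orbit of $\s{H}$ is a
hypersurface.
\end{lemma}

\begin{proof}
The hypotheses are preserved under conjugation by $\s{A}\s{N}$, which is
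transitive on $M_-$. It is therefore enough to consider a point $p=(p',o)$. Let
$\pi\colon\nu_p\to T_oM_-=\g{p}$ be the projection. It is $\s{H}_p$-equivariant,
and it is injective by \eqref{eq:criterion}, as $\s{H}$ is transitive on $M'$.
Since $\s{N}\subseteq\s{H}$, its image $\g{v}$ is orthogonal to
$T_o(\s{N}\cdot o)$, so $\g{v}\subseteq\g{a}$ by \eqref{eq:perp}.

An element of $\g{h}_p$ acts on $\g{p}$ as $\ad(T)$ for some $T\in\g{k}$, and it
preserves $\g{v}$. By \eqref{eq:perp},
\[
[T,\g{v}]\subseteq\g{a}\cap[\g{k},\g{a}]=\{0\}.
\]
Thus $\s{H}_p^0$ acts trivially on $\g{v}\cong\nu_p$, and (F2) yields
$\dim\nu_p=1$.
\end{proof}

The second lemma is a variant of the well-known fact that a smooth function on a
Euclidean space whose gradient has length one is affine. The proof is the usual
comparison with the two Busemann functions of a line.

\begin{lemma}\label{lem:affine}
Let $Q$ be a compact connected Riemannian manifold, $V$ a Euclidean vector
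space, and $f\colon Q\times V\to\R$ a smooth function with $\|\nabla f\|=1$.
Then $f(q,v)=\langle\xi,v\rangle+c$ for some nonzero $\xi\in V$ and some
$c\in\R$.
\end{lemma}

\begin{proof}
By completeness, $\nabla f$ has an integral curve
$\gamma\colon\R\to Q\times V$ with $\gamma(0)\in Q\times\{0\}$. Subtracting a
constant from $f$, we may assume that $f(\gamma(t))=t$. As $f$ is $1$-Lipschitz
and $\gamma$ has unit speed, $\gamma$ is a minimizing geodesic. Its
$V$-component is therefore $t\xi$ for some $\xi\in V$ with $\|\xi\|\le1$. Let
$D$ be the diameter of $Q$. For any $p=(q,v)$ and $t\in\R$,
\[
(t-f(p))^2\le d(\gamma(t),p)^2\le D^2+\|t\xi-v\|^2
\le D^2+t^2-2t\langle\xi,v\rangle+\|v\|^2 .
\]
Hence $2t(\langle\xi,v\rangle-f(p))\le D^2+\|v\|^2$ for all $t\in\R$, which
forces $f(p)=\langle\xi,v\rangle$. Finally, $\xi\neq0$ because $f$ is not
constant.
\end{proof}

\subsection{The proof of Theorem~\ref{th:C}}
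By Lemma~\ref{lem:regular}, the tangent spaces of the orbits form a smooth
hyperplane distribution. Since $M$ is simply connected, this distribution is the
kernel of a smooth $1$-form $\omega$ of length one. The form is unique up to
sign, so it is invariant under the connected group $\s{H}$. For every Killing
field $Y$ induced by $\g{h}$, Cartan's formula gives
\[
\iota_Y\,d\omega=\mathcal{L}_Y\omega-d(\omega(Y))=0 .
\]
A $2$-form whose kernel contains a hyperplane is zero, so $d\omega=0$. Therefore
$\omega=df$ for a smooth function $f$ on $M$. This function is constant on the
orbits and satisfies $\|\nabla f\|=1$.

Consider the submanifold $F=M'\times(\s{A}\cdot o)$, which is isometric to
$M_+\times(\g{r}^n\oplus\g{a})$. At each point of $F$, the normal space of $F$
is the tangent space of the $\s{N}$-orbit. At the points $(p',o)$ this is
\eqref{eq:perp}, and it extends to all of $F$ because $\s{A}$ preserves $F$ and
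normalizes $\s{N}$. Since $f$ is $\s{N}$-invariant, $\nabla f$ is tangent to
$F$, and so the gradient of $f|_F$ has length one as well. By
Lemma~\ref{lem:affine}, we have $f=f_\xi+c$ on $F$ for some nonzero
$\xi\in\g{r}^n\oplus\g{a}$ and $c\in\R$. Both sides are $\s{N}$-invariant and
$\s{N}\cdot F=M$, so the equality holds on $M$.

By \eqref{eq:f}, each level set of $f_\xi$ is a hypersurface diffeomorphic to
$M_+\times((\g{r}^n\oplus\g{a})\ominus\xi)\times\s{N}$ and hence is connected.
It is a union of $\s{H}$-orbits, all of which are open in it by
Lemma~\ref{lem:regular}. It is thus a single orbit. \qed

\subsection{The proof of Theorem~\ref{th:A}}\label{sub:A}
Replace $\s{H}$ by its image in $I^0(M)$, which is closed because the action is
proper, and suppose that the action does not decompose. By
Proposition~\ref{prop:reduction}, $\s{H}$ is transitive on $M'$ and on $M_-$.
Conjugation by $\s{K}$ preserves these properties and gives an orbit-equivalent
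action, so by Theorem~\ref{th:B} we may assume that $\s{N}\subseteq\s{H}$. By
Theorem~\ref{th:C}, the orbits are then the level sets of $f_\xi$ for some
nonzero $\xi=\xi_0+\xi_-\in\g{r}^n\oplus\g{a}$.

If $\xi_0$ or $\xi_-$ were zero, $f_\xi$ would descend to a nonconstant
$\s{H}$-invariant function on $M_-$ or on $M'$, respectively, contradicting
transitivity. We may therefore set
\[
E=\frac{\xi_0}{\|\xi_0\|^2},\qquad X=-\frac{\xi_-}{\|\xi_-\|^2}.
\]
Then $E+X\perp\xi$, and so
$\g{h}_{E,X}=((\g{r}^n\oplus\g{a})\ominus\xi)\oplus\g{n}$. The homomorphism
\[
\R^n\times\s{A}\s{N}\to\R,\qquad (x,u\exp(W))\mapsto\langle\xi,x+W\rangle,
\]
has a connected kernel with this Lie algebra, so its fibers are the cosets of
$\s{H}_{E,X}$. As $\R^n\times\s{A}\s{N}$ is simply transitive on
$M_0\times M_-$, comparison with \eqref{eq:f} shows that the level sets of
$f_\xi$ are exactly the orbits of $I(M_+)\times\s{H}_{E,X}$. \qed

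\begin{remark}
The proof produces nonzero vectors in both $\g{r}^n$ and $\g{a}$, so every
cohomogeneity-one action decomposes when $M_0$ or $M_-$ is a point. It also
shows that every cohomogeneity-one action with a singular orbit decomposes,
which gives \cite[Th.~D]{OST26}. Finally, the orbit equivalence is realized by
an element of $\s{K}\subseteq I^0(M_-)$. This is the refinement of
Theorem~\ref{th:A} that is used in \cite[Sect.~6]{OST26} to treat symmetric
spaces that are not simply connected.
\end{remark}

\end{document}
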